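\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sfa}{{\sf a}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Zp}{\mathbb{Z}'_+}
\newcommand{\F}{\mathrm{F}}

\title{A rank one proof of the Pfaffian formula for\\ orthogonal Widom $\tau$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertola, Del Monte and Harnad showed that the Widom $\tau$-function of an orthogonal loop
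is the square of a fermionic scalar product, which expands as a sum of products of finite
Pfaffians. We obtain both statements from a single matrix element. On a Fock space with
finitely many modes, the product of all the creation operators has rank one. After conjugation
by the dressing operator, its matrix element between the vacuum and the filled state is a
determinant, because the conjugated factors are linear in the fermions, and a square, because
the rank is one. No theorem about Pfaffians is used. The result follows for all
Hilbert--Schmidt kernels.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

Cafasso, Gavrylenko and Lisovyy \cite{CGL} attached to a Riemann--Hilbert problem on a circle
the Fredholm determinant $\tau_W[J]=\det(\Id-\sfa\sfd)$, in which $\sfa$ and $\sfd$ are built
from the two factors of the jump $J$. For jumps that preserve a symmetric form $S$, Bertola,
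Del Monte and Harnad \cite[Theorems 4.2 and 4.3]{BDH} found a square root:
\begin{equation}
\label{eq:intro}
\tau_W[J]=\tau_O[J]^2,\qquad
\tau_O[J]=\langle\sfa_O|\sfd_O\rangle
=\sum_{\vec\lambda}\Pf(S\sfa)_{\vec\lambda}\,\Pf(\sfd S)_{\vec\lambda},
\end{equation}
where $\vec\lambda$ runs over $N$-tuples of strict partitions. Their proof writes $\tau_W[J]$
as an expectation value of charged fermions, using the minor expansion and Wick's theorem. It
then separates the fermions into two species, factorizes the expectation value, and evaluates
the terms of the expansion by Berezin integration.

The identity behind (\ref{eq:intro}) is older. It is the overlap formula of Onishi and Yoshida
\cite{OY}, and in infinite dimensions it belongs to the theory of the spin representation and
the relative Pfaffian \cite{PS,JLW,GV}. The shortest earlier derivation known to us rewrites the
determinant as that of a skew matrix of twice the size and applies Cayley's theorem
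$\det=\Pf^2$, as in \cite{Ne}. The large Pfaffian must then be identified with the overlap,
sign included, by a Berezin integral \cite{Ro} or an expansion in Pfaffian minors. Other
derivations sum a linked cluster expansion \cite{MOS,PD} or use the Bloch--Messiah normal form
(see the survey \cite{Ne}).

In this work we use none of these tools. With $n$ modes, the product $\theta_1\cdots\theta_n$ of
the creation operators is the rank one operator $|\F\rangle\langle0|$, where $|\F\rangle$ is the
filled state. Hence
\begin{equation}
\label{eq:idea}
\langle\F|\,g^{-1}\theta_1\cdots\theta_n\,g\,|0\rangle
=\langle\F|g^{-1}|\F\rangle\,\langle0|g|0\rangle
\end{equation}
for every invertible $g$. When $g$ is the dressing operator, the left side is the determinant
and each factor on the right is the Pfaffian sum. Checking this takes one commutator and the
definitions of $\det$ and $\Pf$. Cayley's theorem comes out as a special case.

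The rank one property goes back to the theory of pure spinors of Cartan and Chevalley
\cite{Ca,Ch}. The work closest in spirit is that of Balogh, Harnad and Hurtubise \cite{BHH}, who
define the Cartan map by this property and use spin equivariance to express Pl\"ucker coordinates
bilinearly in Cartan coordinates. Equation (\ref{eq:idea}) may be viewed as one component of that
relation. Our contribution is to evaluate it directly and so obtain a complete proof of
(\ref{eq:intro}), an argument we have not seen elsewhere. The skew symmetry of the kernels is
from \cite{BDH}, and the convergence estimate is standard (see \cite{GV}). Both are proved
again here.

Section \ref{sec:widom} defines $\tau_W[J]$ and writes it in terms of two skew matrices.
Section \ref{sec:fock} introduces the dressed states, and fixes one transposition convention
(Remark \ref{rem:convention}). The computation (\ref{eq:idea}) is Proposition \ref{prop:finite},
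and the formulas (\ref{eq:intro}) are Theorem \ref{thm:main}.

\section{The Widom $\tau$-function of an orthogonal loop}
\label{sec:widom}

Let $\Zp$ be the set of positive half-integers and $\II:=\Zp\times\{1,\dots,N\}$. We split
$L^2(S^1,\mathbb{C}^N)=\HH_+\oplus\HH_-$, where $\HH_\pm$ has the basis
$\{z^{\pm p-\frac12}\hat e_\alpha\}_{(p,\alpha)\in\II}$, and denote the projections by $\Pi_\pm$.

Fix an $N\times N$ matrix $S$ with $S^t=S$ and $S^2=\Id$. Consider a jump
$J=\Psi_-^{-1}\Psi_+$, where the loops $\Psi_+$ and $\Psi_-$ extend as holomorphic invertible
matrices to the inside and the outside of $S^1$ respectively, and $\Psi_-(\infty)=\Id$. The
orthogonal reduction condition is
\begin{equation}
\label{eq:orth}
\Psi_\pm(z)\,S\,\Psi_\pm(z)^t=S .
\end{equation}
The operators $\sfa:\HH_-\to\HH_+$ and $\sfd:\HH_+\to\HH_-$ act by integration against
$dw/2\pi i$, with kernels
\begin{align}
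\sfa(z,w)&:=\frac{\Id-\Psi_+(z)\Psi_+(w)^{-1}}{z-w}
=\sum_{p,q\in\Zp}\sfa^p_{-q}\,z^{p-\frac12}w^{q-\frac12},\\
\sfd(z,w)&:=\frac{\Psi_-(z)\Psi_-(w)^{-1}-\Id}{z-w}
=\sum_{p,q\in\Zp}\sfd^{-p}_{q}\,z^{-p-\frac12}w^{-q-\frac12}.
\end{align}
The $N\times N$ coefficients are the $(p,q)$ blocks of their matrices in the bases above.

We assume throughout that $\sfa$ and $\sfd$ are Hilbert--Schmidt. This holds for Lipschitz loops
$\Psi_\pm$, whose kernels are bounded, and so for the analytic loops of \cite{CGL}. It is also
necessary if the dressed states defined below are to have finite norm, as their two-particle
components show.

\begin{definition}[\cite{CGL}]
The Widom $\tau$-function of $J$ is\footnote{The two expressions agree because
$\sfa=\Psi_+\Pi_+\Psi_+^{-1}$ on $\HH_-$ and $\sfd=\Psi_-\Pi_-\Psi_-^{-1}$ on $\HH_+$, so that
$\Id-\sfa\sfd=\Psi_+(\Pi_+J^{-1}\Pi_+J)\Psi_+^{-1}$ on $\HH_+$.}
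\begin{equation}
\tau_W[J]:={\det}_{\HH_+}(\Pi_+J^{-1}\Pi_+J)={\det}_{\HH_+}(\Id-\sfa\sfd).
\end{equation}
\end{definition}

Let $A:=S\sfa$ and $D:=\sfd S$, regarded as $\II\times\II$ matrices:
\begin{equation}
A_{(p,\alpha),(q,\beta)}=(S\sfa^p_{-q})_{\alpha\beta},\qquad
D_{(p,\alpha),(q,\beta)}=(\sfd^{-p}_{q}S)_{\alpha\beta}.
\end{equation}

\begin{lemma}
\label{lem:skew}
If (\ref{eq:orth}) holds, then $A$ and $D$ are skew symmetric and $\tau_W[J]=\det(\Id-AD)$.
\end{lemma}

\begin{proof}
Since $\Psi_\pm^{-1}=S\Psi_\pm^tS$, we have
\[
S\sfa(z,w)=\frac{S-S\Psi_+(z)S\Psi_+(w)^tS}{z-w},\qquad
\sfd(z,w)S=\frac{\Psi_-(z)S\Psi_-(w)^t-S}{z-w}.
\]
Transposing and exchanging $z$ with $w$ fixes the numerators and changes the sign of the
denominators. Finally, $AD=S(\sfa\sfd)S^{-1}$.
\end{proof}

\section{Orthogonal fermions and the Pfaffian $\tau$-function}
\label{sec:fermions}

\subsection{Fock space and dressed states}
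\label{sec:fock}

The orthogonal fermions $\chi^\alpha_r$, $r\in\mathbb{Z}+\frac12$, of \cite{BDH} satisfy
\begin{equation}
\label{eq:car}
[\chi^\alpha_r,\chi^\beta_s]_+=S_{\alpha\beta}\,\delta_{r,-s},\qquad
\chi^\alpha_p|0\rangle=0,\quad \langle0|\chi^\alpha_{-p}=0\quad(p>0),
\end{equation}
with $\langle0|0\rangle=1$. Their second species $\hat\chi^\alpha_r$ obeys the same relations.
For $i=(p,\alpha)\in\II$, put
\begin{equation}
\theta_i:=\chi^\alpha_{-p},\qquad
\partial_i:=\sum_{\beta=1}^N S_{\alpha\beta}\chi^\beta_p .
\end{equation}
Then $[\theta_i,\theta_j]_+=[\partial_i,\partial_j]_+=0$ and $[\partial_i,\theta_j]_+=\delta_{ij}$.

Order $\II$ by increasing $\alpha$ and then by decreasing $p$. For a finite subset
$I=\{i_1<\dots<i_k\}$, let
\[
\theta_I:=\theta_{i_1}\cdots\theta_{i_k},\qquad
|I\rangle:=\theta_I|0\rangle,\qquad
\langle I|:=\langle0|\partial_{i_k}\cdots\partial_{i_1},
\]
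so that $\langle I|K\rangle=\delta_{IK}$. The span of the $|I\rangle$ is thus an exterior algebra.
It carries a symmetric bilinear scalar product for which this basis is orthonormal, and
$\partial_i=\theta_i^T$ is the transpose of exterior multiplication. Listing the numbers
$p-\frac12$ with $(p,\alpha)\in I$, for each $\alpha$, identifies $I$ with an $N$-tuple
$\vec\lambda$ of strict partitions, a zero part being allowed.

For a skew matrix $X$ with principal submatrices $X_I$, the Pfaffians are defined by
\[
\exp\Big(\sum_{i<j}X_{ij}\theta_i\theta_j\Big)=\sum_{I}\Pf(X_I)\,\theta_I .
\]
Each coefficient is a finite sum, $\Pf(X_\emptyset)=1$, and $\Pf(X_I)=0$ if $|I|$ is odd. We set
\begin{equation}
\label{eq:E}
E(X):=\exp\Big(-\sum_{i<j}X_{ij}\theta_i\theta_j\Big)
=\sum_{|I|\text{ even}}(-1)^{|I|/2}\Pf(X_I)\,\theta_I ,
\end{equation}
and note that $E(X)^{-1}=E(-X)$.

\begin{definition}
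The dressed states are
\begin{equation}
\label{eq:dressed}
|\sfd_O\rangle:=E(D)|0\rangle,\qquad \langle\sfa_O|:=\langle0|E(A)^T .
\end{equation}
The states $|\sfd_{\hat O}\rangle$ and $\langle\sfa_{\hat O}|$ are obtained by replacing $\chi$
with $\hat\chi$.
\end{definition}

\begin{remark}
\label{rem:convention}
In the notation of \cite{BDH}, these states are
$e^{-\frac12\chi\cdot\sfd S\cdot\chi}|0\rangle$ and
$\langle0|e^{-\frac12\chi\cdot S\sfa^T\cdot\chi}$, where $\sfa^T$ is the transpose of the full
$\II\times\II$ matrix. The bra has the components
$\langle\sfa_O|I\rangle=(-1)^{|I|/2}\Pf(S\sfa)_I$ used in \cite[Theorem 4.3]{BDH}, but the
exponent printed in the arXiv version has $\sfa$ in place of $\sfa^T$. The transposition is needed.
Without it, the proof below gives $\det(\Id-\sfa^T\sfd)$ for the square of the scalar product.
For $S=\Id_2$, $\Psi_+=e^{sz\epsilon}$ and $\Psi_-=e^{t\epsilon/z}$, with
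$\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, this is $1-2st+\cdots$,
whereas $\tau_W[J]=1+2st+\cdots$.
\end{remark}

\subsection{Finitely many modes}
\label{sec:finite}

\begin{proposition}
\label{prop:finite}
For any skew symmetric $n\times n$ matrices $A$ and $D$,
\begin{equation}
\label{eq:finite}
\det(\Id-AD)=\Big(\sum_{I\subseteq\{1,\dots,n\}}\Pf(A_I)\Pf(D_I)\Big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Work in the exterior algebra on $\theta_1,\dots,\theta_n$, and put
\[
g:=E(A)^TE(D),\qquad |\F\rangle:=\theta_1\cdots\theta_n|0\rangle .
\]
The product $\theta_1\cdots\theta_n$ kills every basis state except the vacuum, so it equals
$|\F\rangle\langle0|$. Therefore
\begin{equation}
\label{eq:key}
\langle\F|\,(g^{-1}\theta_1g)\cdots(g^{-1}\theta_ng)\,|0\rangle
=\langle\F|g^{-1}|\F\rangle\,\langle0|g|0\rangle .
\end{equation}

\emph{The left side is the determinant.} Treat $\theta$ and $\partial$ as column vectors. The
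commutator $[\partial_k,\sum_{i<j}X_{ij}\theta_i\theta_j]=(X\theta)_k$ commutes with the exponent
in (\ref{eq:E}). Hence
\[
E(D)^{-1}\partial\,E(D)=\partial-D\theta,\qquad
(E(A)^T)^{-1}\,\theta\,E(A)^T=\theta+A\partial ,
\]
where the second relation is the transpose of the first, written for $-A$. Since $E(D)$ commutes
with $\theta$,
\[
g^{-1}\theta g=(\Id-AD)\,\theta+A\partial .
\]
To pass from degree $0$ to degree $n$, all $n$ factors in (\ref{eq:key}) must raise the degree.
The terms $A\partial$ therefore drop out. What remains is the exterior product of the $n$
components of $(\Id-AD)\theta$, which is $\det(\Id-AD)\,\theta_1\cdots\theta_n$.

\emph{Each factor on the right is the Pfaffian sum.} The states $\theta_I|0\rangle=|I\rangle$ are
orthonormal, and so are the states $\theta_I^T|\F\rangle=\pm|I^c\rangle$. That is,
\[
\langle0|\theta_I^T\theta_K|0\rangle=\delta_{IK}=\langle\F|\theta_K\theta_I^T|\F\rangle .
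\]
Expanding $g=E(A)^TE(D)$ and $g^{-1}=E(-D)E(-A)^T$ by (\ref{eq:E}) now gives
\[
\langle0|g|0\rangle=\sum_I\Pf(A_I)\Pf(D_I)=\langle\F|g^{-1}|\F\rangle . \qedhere
\]
\end{proof}

\subsection{The $\tau$-function and its Pfaffian expansion}
\label{sec:main}

The only outside facts we need are two standard inequalities for the trace norm $\|\cdot\|_1$
and the Hilbert--Schmidt norm $\|\cdot\|_2$ \cite[Chapters 2 and 3]{Si}:
\begin{equation}
\label{eq:cont}
\begin{gathered}
\|XY\|_1\le\|X\|_2\|Y\|_2,\\
|\det(\Id+K)-\det(\Id+L)|\le\|K-L\|_1\,e^{1+\|K\|_1+\|L\|_1}.
\end{gathered}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $J=\Psi_-^{-1}\Psi_+$ satisfy the reduction condition (\ref{eq:orth}). Then the dressed
states have finite norm, and
\begin{equation}
\label{eq:expansion}
\tau_O[J]:=\langle\sfa_O|\sfd_O\rangle=\langle\sfa_{\hat O}|\sfd_{\hat O}\rangle
=\sum_{\vec\lambda}\Pf(S\sfa)_{\vec\lambda}\,\Pf(\sfd S)_{\vec\lambda},
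\end{equation}
where the sum over $N$-tuples of strict partitions converges absolutely. Moreover,
\begin{equation}
\label{eq:square}
\tau_W[J]=\tau_O[J]^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $A_m$ and $D_m$ be the truncations of $A$ and $D$ to the finite set
$\II_m:=\{(p,\alpha):p<m\}$. They are skew by Lemma \ref{lem:skew}. Applying Proposition
\ref{prop:finite} to the pair $\overline{D_m}=-D_m^*$ and $D_m$ gives
\[
\Big(\sum_{I\subseteq\II_m}|\Pf(D_I)|^2\Big)^2=\det(\Id+D_m^*D_m)\le e^{\|D\|_2^2},
\]
and the same bound holds with $A$ in place of $D$. By (\ref{eq:E}), the components of
$\langle\sfa_O|$ and $|\sfd_O\rangle$ are $(-1)^{|I|/2}\Pf(A_I)$ and $(-1)^{|I|/2}\Pf(D_I)$, so
they are square summable. The scalar product is therefore $\sum_I\Pf(A_I)\Pf(D_I)$, and this
converges absolutely by the Cauchy--Schwarz inequality. Only the relations (\ref{eq:car}) were
used, so $\hat\chi$ gives the same value. This proves (\ref{eq:expansion}).

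Now apply Proposition \ref{prop:finite} to $A_m$ and $D_m$, and let $m\to\infty$. The right side
of (\ref{eq:finite}) tends to $\tau_O[J]^2$. Since $A_m\to A$ and $D_m\to D$ in Hilbert--Schmidt
norm, (\ref{eq:cont}) shows that the left side tends to $\det(\Id-AD)=\tau_W[J]$.
\end{proof}

\begin{remark}
The series (\ref{eq:expansion}) is, term by term, a Fredholm Pfaffian in the sense of Rains
\cite{Ra}. For a skew $2\times2$ matrix kernel $K$ on $\II$, that Pfaffian is $\sum_I\Pf(K_I)$.
Take $K(i,j):=\diag(A_{ij},-D_{ij})$. Separating the two components of the rows and columns gives
\[
\Pf(K_I)=(-1)^{|I|(|I|-1)/2}\Pf(A_I)\Pf(-D_I)=\Pf(A_I)\Pf(D_I).
\]
\end{remark}

\begin{remark}
For even $n$, the terms of degree $n$ in $A$ in (\ref{eq:finite}) give
$\det A\,\det D=(\Pf A\,\Pf D)^2$. Taking for $D$ the standard symplectic matrix recovers
Cayley's theorem.
\end{remark}

\section{Summary}

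The Widom $\tau$-function of an orthogonal loop is the limit of the matrix elements
(\ref{eq:key}). Its two equal factors are the expectation value of the dressing operator in the
vacuum and that of its inverse in the filled state. Reading these off in the standard basis gives
the Pfaffian expansion, with its sign. The filled state exists only for finitely many modes,
which is the reason for the truncation, and the finite identity itself supplies the bound that
removes it.

\end{document}
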